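\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\N^{\N}}
\newcommand{\PN}{\mathrm P(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^{\frown}}
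\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nxt}{next}

\title[Products of Menger spaces]{Products of Menger spaces:\\
a large continuum and no near coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is consistent for every product of two Menger sets of reals
to be Menger while the continuum is arbitrarily large and Near Coherence of
Filters fails. This preservation was known in the Miller model, where the
continuum is $\aleph_2$ and the proof uses a strong form of near coherence.
Our model is obtained without iteration, by adding any number of synchronized
Miller-type reals side by side. The forcing is proper, preserves cardinals and
P-points, and adds a Q-point. Its analysis rests on a partition theorem for
words over a well-ordered alphabet.
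\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{Menger} if, given countably many open covers of
it, one can keep finitely many members of each cover so that the kept sets
still cover the space. The property goes back to Menger~\cite{Menger} and
Hurewicz~\cite{Hur}. It follows from $\sigma$-compactness, which is preserved
by finite products, and it implies the Lindel\"of property, which is not.
Todor\v{c}evi\'c~\cite[\S3]{Tod} constructed two Menger spaces whose product
is not even Lindel\"of. This cannot happen for metrizable spaces, and
Scheepers asked whether there are, in ZFC, two Menger sets of reals with a
non-Menger product. Say that \emph{Menger's property is productive} if there
are no such sets.

Productivity fails under the Continuum Hypothesis~\cite{JMSS}. Szewczak and
Tsaban~\cite{ST} proved that it fails whenever $\fd\le\fr$, in particular when
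$\fd$ is $\aleph_1$ or singular. (For cardinal characteristics and special
ultrafilters, see Blass's survey~\cite{BlassHBK}.) With Zdomskyy, they proved
that it also fails in the Blass--Shelah models for $\fu<\fd$ with prescribed
values of these cardinals~\cite{STZ}. In the positive direction,
Zdomskyy~\cite{ZdMiller} proved that Menger's property is productive in the
Miller model. We know of no other published model of productivity.

Two features of the Miller model stand out. First, it comes from a countable
support iteration, so its continuum is $\aleph_2$. Second, it satisfies
$\fu<\fg$, an inequality used in a large part of Zdomskyy's proof. This
inequality implies \emph{Near Coherence of Filters} (NCF): any two ultrafilters
have the same image under some finite-to-one map. In turn, NCF implies
$\fr<\fd$. Zdomskyy asked whether $\fu<\fg$, or NCF, is sufficient for
productivity~\cite[Question~1.6]{ZdSurvey}. We consider what is necessary. Can
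the hypothesis $\fd\le\fr$ in the Szewczak--Tsaban theorem be weakened to the
failure of NCF? Does a large continuum produce Menger sets with a non-Menger
product?

We answer both questions negatively, in a single model
(Theorem~\ref{thm:main}). Assume the Continuum Hypothesis, and let
$\lambda>\aleph_1$ be a regular cardinal with $\mu^{\aleph_0}<\lambda$ for all
$\mu<\lambda$. We construct a cardinal preserving extension in which
\emph{Menger's property is productive, $\fu=\aleph_1$, $\fd=\fc=\lambda$, and
NCF fails}.

The forcing has $\lambda$ coordinates, each carrying a superperfect
tree~\cite{Miller}. The trees follow a common clock, and at each step an
initial segment of the coordinates moves. Thus, higher coordinates may rest
for a long time while lower ones move, as they do in an iteration. On the other
hand, the position of a coordinate in its tree depends only on the steps at
which that coordinate has moved. This gives the chain condition of a product.

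Section~\ref{sec:crit} contains the topological part of the argument, which is
adapted from Zdomskyy's proof. Section~\ref{sec:runs} develops the
combinatorics, Sections~\ref{sec:force} and~\ref{sec:read} treat the forcing,
and Section~\ref{sec:model} establishes the properties of the model. We end
with consequences and open problems.

\section{A criterion for productivity}\label{sec:crit}

Let $\N=\{0,1,2,\dots\}$, and identify a natural number $n$ with the interval
$[0,n)$. By \emph{real set} we mean a subspace of the Cantor space $\PN$. For a
set $x$ in the space $\roth$ of infinite subsets of $\N$, let
$x(0)<x(1)<\dotsb$ be its elements, and let $\nxt(x,n):=\min(x\sm n)$.
Continuous images of Menger spaces are Menger, and a Menger subset of $\NN$ is
not dominating~\cite{JMSS}.

Ultrafilters on $\N$ are assumed to be nonprincipal. Let $U$ be one. For
$f,g\in\NN$, write $f\le_U g$ if $\{n: f(n)\le g(n)\}\in U$. The least size of
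a $\le_U$-unbounded subset of $\NN$ is denoted $\fb(U)$; it is at most $\fd$. A
real set is \emph{$U$-Menger} if all of its continuous images in $\NN$ are
$\le_U$-bounded.

\begin{defn}
A \emph{grid} is a sequence $A=(A_0,A_1,\dots)$ of finite subsets of $\PN$. For
a grid $A$ and a function $g\in\NN$, let $R(A,g)$ be the set of all points
$x\in\PN$ such that
\[
\{\,n : x\cap g(n)=a\cap g(n)\text{ for some }a\in A_n\,\}\in U.
\]
\end{defn}

Hypothesis (2) below is a version of the weak concentration properties of
Repov\v{s} and Zdomskyy~\cite{RZ,ZdMiller}.

\begin{prop}\label{prp:crit}
Assume that an ultrafilter $U$ has the following properties:
\begin{enumerate}
\item Every Menger real set is $U$-Menger.
\item For every assignment of functions $g_A\in\NN$ to the grids $A$, fewer
than $\fb(U)$ of the sets $R(A,g_A)$ suffice to cover $\PN$.
\end{enumerate}
Then every Lindel\"of product of two Menger spaces is Menger.
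\end{prop}
\begin{proof}
First, let $X$ and $Y$ be Menger real sets, and let $\cU_0,\cU_1,\dots$ be
covers of $X\times Y$ by open subsets of $\PN^2$. For $(x,y)\in X\times Y$, let
$\psi_n(x,y)$ be the least number $l$ such that the square
\[
\{\,(x',y'): x'\cap l=x\cap l,\ y'\cap l=y\cap l\,\}
\]
is contained in a member of $\cU_n$. The function $\psi_n$ takes the value $l$
at all points of $X\times Y$ in this square. There are finitely many squares
for each $l$. Thus, it suffices to find a function $f$ such that each pair
$(x,y)\in X\times Y$ satisfies $\psi_n(x,y)\le f(n)$ for some $n$.

Let $A$ be a grid. The formulas
\begin{align*}
\xi_A(x)(n)&:=\min\{\,l: x\cap l\ne a\cap l\text{ for all }a\in A_n\sm X\,\},\\
\eta_A(y)(n)&:=\max\bigl(\{0\}\cup\{\,\psi_n(a,y): a\in A_n\cap X\,\}\bigr)
\end{align*}
define continuous maps from $X$ and from $Y$ into $\NN$. By (1), their images
have a common $\le_U$-bound $g_A$. Take a family $\cA$ of grids as in (2), and
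a function $f$ with $g_A\le_U f$ for all $A\in\cA$.

Let $(x,y)\in X\times Y$, and take $A\in\cA$ with $x\in R(A,g_A)$. There are a
number $n$ and a point $a\in A_n$ such that
\[
x\cap g_A(n)=a\cap g_A(n)\quad\text{and}\quad
\xi_A(x)(n),\ \eta_A(y)(n)\le g_A(n)\le f(n).
\]
The bound on $\xi_A(x)(n)$ shows that $a\in X$. Hence $\psi_n(a,y)\le g_A(n)$,
and therefore $\psi_n(x,y)=\psi_n(a,y)\le f(n)$.

The general case follows by a known reduction~\cite{ZdMiller}. Let $X$ and $Y$
be Menger spaces with a Lindel\"of product. We may assume that the given covers
have the form $\cU_n=\{O_i\times O'_i: i\in I_n\}$, for pairwise disjoint sets
$I_n\sub\N$. The compact-valued map
$x\mapsto\{z\in\PN: z\supseteq\{i:x\in O_i\}\}$ is upper semicontinuous, so the
union $X'$ of its values is a Menger real set. Define $Y'$ in the same way. For
each $n$, the open sets $\{(z,z'): i\in z\cap z'\}$, $i\in I_n$, cover
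$X'\times Y'$. Finite selections from these covers that cover $X'\times Y'$
give finite selections from the covers $\cU_n$ that cover $X\times Y$.
\end{proof}

\section{Schedules and runs}\label{sec:runs}

Fix an uncountable cardinal $\lambda$. For a finite or infinite sequence $\rho$
of ordinals and an ordinal $\gamma$, let
\[
M_\gamma(\rho):=\{\,i:\gamma<\rho(i)\,\}.
\]
We think of $M_\gamma(\rho)$ as the set of steps at which the coordinate
$\gamma$ moves.

\begin{defn}
A \emph{schedule} is a finite-to-one function $k$ from a countable subset of
$\lambda$ into $\N$, with $0\in\dom k$ and $k(0)=0$. Its \emph{letters} are the
elements of $\dom k\cup\{\lambda\}$, and we put $k(\lambda):=0$. For
$\beta\le\lambda$, let $\up{\beta}_k$ be the least letter that is at least
$\beta$.

A letter $\gamma$ is \emph{available} after a finite sequence $s$ if
$|M_\gamma(s)|\ge k(\gamma)$. A \emph{run} of $k$ is an infinite sequence
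$\rho$ of letters such that $\rho(n)$ is available after $\rho\rest n$ for each
$n$. A \emph{node} is a finite initial segment of a run.
\end{defn}

The letters $0$ and $\lambda$ are always available, and an available letter
stays available. After a given finite sequence, only finitely many letters are
available. Thus, there are finitely many nodes of each length.

Every infinite sequence $\sigma$ of letters has a \emph{rounding}
$\overline\sigma$. It is the run defined recursively by letting
$\overline\sigma(i)$ be the least letter that is at least $\sigma(i)$ and is
available after $\overline\sigma\rest i$. Rounding does not change runs, and
$\overline\sigma\rest i$ depends only on $\sigma\rest i$.

\begin{defn}\label{def:subst}
Let $k$ and $k'$ be schedules with $\dom k\sub\dom k'$. A \emph{substitution}
from $k'$ to $k$ is a map $\Phi$ from the runs of $k'$ to infinite sequences of
letters of $k$, with the following property. There are a partition of $\N$ into
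consecutive finite intervals $J_{-1},J_0,J_1,\dots$ (the \emph{blocks}, where
$J_{-1}$ may be empty) and points $j_n\in J_n$ for $n\ge0$ (the \emph{marks})
such that, for all runs $\rho$ and all $n\ge 0$:
\begin{enumerate}
\item[(S1)] The sequence $\Phi(\rho)\rest J_{-1}$ does not depend on $\rho$.
\item[(S2)] $\Phi(\rho)(i)\le\Phi(\rho)(j_n)=\up{\rho(n)}_k$ for all
$i\in J_n$.
\item[(S3)] For each $\gamma\in\dom k$, the set $M_\gamma(\Phi(\rho))\cap J_n$
depends only on $M_\gamma(\rho)\cap[0,n]$.
\end{enumerate}
A \emph{morphism} is a substitution all of whose values are runs of $k$.
\end{defn}

We have $j_n\ge\min J_n\ge n$. By (S1) and (S3), the sequence
$\Phi(\rho)\rest\min J_n$ depends only on $\rho\rest n$. By (S2), for
$\gamma\in\dom k$, the set $M_\gamma(\Phi(\rho))$ contains $j_n$ if
$n\in M_\gamma(\rho)$, and it misses $J_n$ otherwise. Eventually zero runs have
eventually zero images.

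A composition $\Phi\circ\Phi'$ of morphisms is a morphism. If $\Phi'$ has
blocks $J'_m$ and marks $j'_m$, then the composition has blocks
$\bigcup_{n\in J'_m}J_n$, with $J_{-1}$ added for $m=-1$, and marks $j_{j'_m}$.

Say that $k'$ is \emph{slower} than $k$ if $\dom k\sub\dom k'$ and
$k'(\beta)\ge k(\up\beta_k)$ for all $\beta\in\dom k'$. In particular, every
schedule is slower than itself.

\begin{lem}[Rounding Lemma]\label{lem:round}
Let $k'$ be slower than $k$, and let $\Phi$ be a substitution from $k'$ to $k$.
\begin{enumerate}
\item For every run $\rho$ of $k'$ and every $n$, the letter $\up{\rho(n)}_k$
is available after $\Phi(\rho)\rest\min J_n$.
\item The map $\rho\mapsto\overline{\Phi(\rho)}$ is a morphism, with the same
blocks and marks.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\sigma:=\Phi(\rho)$.

(1) Let $\delta:=\up{\rho(n)}_k$, and let $n'\le n$ be the least number with
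$\up{\rho(n')}_k=\delta$. There are at least $k'(\rho(n'))\ge k(\delta)$
numbers $m<n'$ with $\rho(m)>\rho(n')$. By the minimality of $n'$, each of them
satisfies $\sigma(j_m)=\up{\rho(m)}_k>\delta$.

(2) Property (S1) is clear. Since $\overline\sigma\ge\sigma$, the letter
$\up{\rho(n)}_k$ is also available after $\overline\sigma\rest\min J_n$. This
gives (S2).

For (S3), fix $\gamma\in\dom k$. Let $i\in J_m$, where $m\ge0$, and let $\beta$
be the largest letter that is at most $\gamma$ and is available after
$\overline\sigma\rest i$. We observe three facts.
\begin{enumerate}
\item[(a)] The letter $\beta$ is determined by
$M_\gamma(\overline\sigma)\cap i$. Indeed, no letter of the interval
$(\beta,\gamma]$ occurs in $\overline\sigma\rest i$. Hence $\beta$ is the
largest letter $\beta'\le\gamma$ with
$k(\beta')\le|M_\gamma(\overline\sigma)\cap i|$.
\item[(b)] $M_\beta(\rho)\cap[0,m]=M_\gamma(\rho)\cap[0,m]$. Otherwise,
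$\rho(m')\in(\beta,\gamma]$ for some $m'\le m$. By (1), the letter
$\up{\rho(m')}_k\in(\beta,\gamma]$ would be available after
$\overline\sigma\rest i$.
\item[(c)] By the definition of rounding, $i\in M_\gamma(\overline\sigma)$ if
and only if $i\in M_\beta(\sigma)$.
\end{enumerate}
Now let $\rho'$ be a run with
$M_\gamma(\rho')\cap[0,n]=M_\gamma(\rho)\cap[0,n]$, and let
$\sigma':=\Phi(\rho')$. We show, by induction on $i\le\max J_n$, that
$i\in M_\gamma(\overline\sigma)$ if and only if
$i\in M_\gamma(\overline{\sigma'})$. For $i\in J_{-1}$, use (S1). Let
$i\in J_m$ with $0\le m\le n$. By (a) and the induction hypothesis, the two
runs give the same letter $\beta$. By (b), the sets $M_\beta(\rho)$ and
$M_\beta(\rho')$ agree on $[0,m]$. By (S3) for $\Phi$, the sets
$M_\beta(\sigma)$ and $M_\beta(\sigma')$ agree at $i$. Apply (c).
\end{proof}

By (1), if $k'$ is slower than $k$, then the map
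$\rho\mapsto(\up{\rho(n)}_k)_{n\in\N}$ is a morphism.

Fix a schedule $k$. A \emph{word} is an eventually zero infinite sequence of
letters; it need not be a run. The symbols $\vee$ and $\wedge$ denote pointwise
maximum and minimum. For words $v$ and $w$, write $v<w$ if all nonzero entries
of $v$ precede all nonzero entries of $w$. Let $W_{\gamma,n}$ be the set of
words that vanish on $[0,n)$ and have maximal value $\gamma$. A \emph{block
sequence} is a sequence $w_0<w_1<\dotsb$ in $W_{\lambda,0}$.

The proof of the next theorem uses the Galvin--Glazer method~\cite{HS}.
Coherent systems of idempotents of this type were used, for finitely many
operations on words, by Furstenberg and Katznelson~\cite{FK},
Gowers~\cite{Gowers}, and Solecki~\cite{Sol}. Here there are infinitely many
operations $w\mapsto\gamma\wedge w$, and the availability requirement leaves
only finitely many demands at each step of the construction.

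\begin{thm}\label{thm:ramsey}
For every coloring of the words by finitely many colors and every number $n_0$,
there is a block sequence $w_0<w_1<\dotsb$ in $W_{\lambda,n_0}$ such that the
words
\[
v_s:=\bigvee_{n<|s|}\bigl(s(n)\wedge w_n\bigr),
\]
for the nodes $s$ in which $\lambda$ occurs, all have the same color.
\end{thm}
\begin{proof}
Extend the semigroup operation $\vee$ to an operation $+$ on the compact space
of all ultrafilters, principal or not, on the set of words: $C\in e+e'$ if
$\{v:\{w:v\vee w\in C\}\in e'\}\in e$. This operation is associative and
continuous in its left argument, and every nonempty closed subsemigroup
contains an idempotent. Each map $w\mapsto\delta\wedge w$ extends to a
continuous homomorphism $e\mapsto\delta\wedge e$~\cite{HS}.

For a letter $\gamma$, let $S_\gamma$ be the nonempty closed set of
ultrafilters that contain all sets $W_{\gamma,n}$. Then
$S_\gamma+S_\delta\sub S_{\gamma\vee\delta}$. For $\delta\le\gamma$ we have
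$\delta\wedge S_\gamma=S_\delta$; when $\delta>0$, replacing $\delta$ by
$\gamma$ in words gives a right inverse. Let $F$ be the finite set of letters
$\delta$ with $k(\delta)=0$.

\begin{claim}
There are idempotents $e_\gamma\in S_\gamma$ such that, for all letters
$\delta\le\gamma$,
\[
\delta\wedge e_\gamma=e_\delta,\qquad e_\gamma+e_\delta=e_\gamma,\qquad
\text{and, if }\delta\in F,\quad e_\delta+e_\gamma=e_\gamma.
\]
\end{claim}
\begin{proof}
Let $e_0$ be the principal ultrafilter at the zero word. Let $\gamma>0$, and
assume that $e_\delta$ is defined for all letters $\delta<\gamma$. The set
\[
Z_\delta:=\{\,e\in S_\gamma:\delta\wedge e=e_\delta\text{ and }e+e_\delta=e\,\}
\]
is a closed subsemigroup. It is nonempty, since it contains $e+e_\delta$
whenever $e\in S_\gamma$ and $\delta\wedge e=e_\delta$. By the induction
hypothesis, the sets $Z_\delta$ decrease as $\delta$ grows. Hence their
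intersection contains an idempotent $e$.

Let $\varepsilon:=\max(F\cap\gamma)$ and $e_\gamma:=e_\varepsilon+e$. Since
$e+e_\varepsilon=e$, this is an idempotent. Let $\delta<\gamma$. Then
$\delta\wedge e_\gamma=e_{\delta\wedge\varepsilon}+e_\delta=e_\delta$, because
$\varepsilon\in F$. Clearly, $e_\gamma+e_\delta=e_\gamma$. If $\delta\in F$,
then $e_\delta+e_\varepsilon=e_\varepsilon$, and thus
$e_\delta+e_\gamma=e_\gamma$.
\end{proof}

Let $C\in e_\lambda$ be a color class. Identifying words with principal
ultrafilters, we choose the words $w_n$ recursively so that each node $s$
satisfies:
\begin{enumerate}
\item[$(*)$] If $l\ge0$, the letters $\delta_1<\dots<\delta_l$ are available
after $s$, and $\lambda$ occurs in $s$ or among these letters, then
$C\in v_s+e_{\delta_1}+\dots+e_{\delta_l}$.
\end{enumerate}
For the empty node, the letters $\delta_i$ are in $F$ and $\delta_l=\lambda$,
so the sum is $e_\lambda$.

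Assume that $(*)$ holds for the nodes of length $n$. Consider a node
$s\cat\delta$ of length $n+1$, with letters $\delta_1<\dots<\delta_l$ as in
$(*)$. In the sum $e_\delta+e_{\delta_1}+\dots+e_{\delta_l}$, the first term
absorbs the terms with $\delta_i\le\delta$. The letter $\delta$ and the letters
$\delta_i>\delta$ were already available after $s$. By $(*)$ for $s$,
\[
C\in v_s+e_\delta+e_{\delta_1}+\dots+e_{\delta_l}.
\]
Since $e_\delta=\delta\wedge e_\lambda$, it follows that
\[
\{\,w: C\in(v_s\vee(\delta\wedge w))+e_{\delta_1}+\dots+e_{\delta_l}\,\}
\in e_\lambda.
\]
There are finitely many such sets. Choose $w_n$ in their intersection with
$W_{\lambda,m}$, where $m\ge n_0$ lies beyond the nonzero entries of the
earlier words. This completes the recursion. The theorem is the case $l=0$
of $(*)$.
\end{proof}

\section{Synchronized trees}\label{sec:force}

For a finite set $h\sub\N$, write $h<n$ if $h\sub n$.

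\begin{defn}
A \emph{condition} $p$ consists of a schedule $k^p$, a strictly increasing
function $t^p\in\NN$ (the \emph{clock}), and, for each
$\gamma\in\supp p:=\dom k^p$, a map $f^p_\gamma$ from the finite subsets of
$\N$ to the finite sequences of natural numbers, such that:
\begin{enumerate}
\item[(T1)] If $h<n$, then $f^p_\gamma(h)$ is an initial segment of
$f^p_\gamma(h\cup\{n\})$.
\item[(T2)] If $|h|\ge k^p(\gamma)$, then the sequences
$f^p_\gamma(h\cup\{n\})$, for the numbers $n$ with $h<n$, are pairwise
incomparable.
\end{enumerate}
The runs and nodes of $p$ are those of $k^p$.

Let $q\le p$ if there is a morphism $\Phi$ from $k^q$ to $k^p$, with marks
$j_n$, such that $t^q(n)=t^p(j_n)$ for all $n$, and
\[
f^q_\gamma(M_\gamma(\rho))=f^p_\gamma(M_\gamma(\Phi(\rho)))
\]
for all $\gamma\in\supp p$ and all eventually zero runs $\rho$ of $q$. The
resulting preorder is denoted $\bbP_\lambda$.
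\end{defn}

\begin{lem}\label{lem:unique}
If $q\le p$, then the morphism witnessing this is unique.
\end{lem}
\begin{proof}
A morphism is determined by its values at eventually zero runs. Thus, it
suffices to show that an eventually zero run $\sigma$ of $p$ is determined by
the sequences $f^p_\gamma(M_\gamma(\sigma))$. Assume that two such runs
$\sigma$ and $\sigma'$ first differ at $i$, with
$\gamma:=\sigma(i)<\sigma'(i)$. The set $h:=M_\gamma(\sigma)\cap i$ has at
least $k^p(\gamma)$ elements. The sequence $f^p_\gamma(M_\gamma(\sigma'))$
extends $f^p_\gamma(h\cup\{i\})$, and by (T1) and (T2), the sequence
$f^p_\gamma(M_\gamma(\sigma))$ does not.
\end{proof}

We use the following ways to extend a condition $p$.

\emph{Pullbacks.} Let $k'$ be slower than $k^p$, and let $\Phi$ be a morphism
from $k'$ to $k^p$. Put $k^q:=k'$ and $t^q(n):=t^p(j_n)$. For
$\gamma\in\supp p$, let $f^q_\gamma(h):=f^p_\gamma(h^*)$, where
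$h^*:=M_\gamma(\Phi(\rho))$ for any run $\rho$ with $M_\gamma(\rho)=h$. There
is such a run, with values in $\{0,\lambda\}$, and by (S1) and (S3) its choice
does not matter. We have $|h^*|\ge|h|$. If $h<n$, then $(h\cup\{n\})^*$ is an
end-extension of $h^*$ by a nonempty subset of $J_n$. Hence (T1) and (T2) hold.
On the new coordinates we may use any maps satisfying (T1) and (T2), for
example the map sending $h$ to its increasing enumeration. Then $q\le p$.

\emph{Condensations.} Let $w_0<w_1<\dotsb$ be a block sequence, and let $v<w_0$
be a word, equal to zero unless specified. The map
\[
\rho\longmapsto v\vee\bigvee_n\bigl(\rho(n)\wedge w_n\bigr)
\]
is a substitution from $k^p$ to itself, for any choice of marks with
$w_n(j_n)=\lambda$. The pullback along its rounding is a \emph{condensation} of
$p$. If $v$ is zero and $k^p$ vanishes on all letters used in the words $w_n$,
then rounding changes nothing, by Lemma~\ref{lem:round}(1). For example, for
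$L\in\roth$ we may take the words $w_n$ whose only nonzero entry is $\lambda$,
at $L(n)$. We call this \emph{thinning $p$ to $L$}.

\emph{Restrictions.} For a node $s$ of $p$ of length $n$, define $p_s$ by
\begin{gather*}
k^{p_s}(\gamma):=\max\{0,k^p(\gamma)-|M_\gamma(s)|\},\qquad
t^{p_s}(i):=t^p(n+i),\\
f^{p_s}_\gamma(h):=f^p_\gamma\bigl(M_\gamma(s)\cup\{n+i:i\in h\}\bigr).
\end{gather*}
The runs of $p_s$ are the sequences $\tau$ such that $s\cat\tau$ is a run of
$p$, and the map $\tau\mapsto s\cat\tau$ witnesses that $p_s\le p$. We shall
use the following fact without further mention. Let $\Phi$ witness $q\le p$,
let $s$ be a node of $q$, and let $s'$ be an initial segment of
$\Phi(s\cat0\cat0\dotsm)\rest\min J_{|s|}$. Then $q_s\le p_{s'}$, as witnessed
by the map sending $\tau$ to the part of $\Phi(s\cat\tau)$ that follows $s'$.

For each $\alpha<\lambda$, the conditions $q$ with $\alpha\in\supp q$ and
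$k^q(\alpha)=0$ are dense. Indeed, add $\alpha$ to the support by a pullback,
and restrict to a sufficiently long node $(\lambda,\dots,\lambda)$.

For each $n$, the conditions $p_s$ with $|s|=n$ are pairwise incompatible, by
Lemma~\ref{lem:unique}. They are predense below $p$, since for $q\le p$ the
restriction of $q$ to the zero node of length $n$ extends one of them.
Consequently, a generic filter $G$ provides, for each $p\in G$, a \emph{generic
run} $\rho^p$ of $p$, defined by $p_{\rho^p\rest n}\in G$ for all $n$. If
$q\in G$ and $\Phi$ witnesses $q\le p$, then
\[
\rho^p=\Phi(\rho^q).
\]
Here, $\Phi$ is extended to the new runs through its action on nodes. The
letter $\lambda$ occurs in $\rho^p$ infinitely often, since for $q\le p$ and a
node $s$ of $q$ of length $n$, the condition $q_{s\cat\lambda}$ forces that
$\rho^p(j_n)=\lambda$.

\begin{prop}\label{prp:cc}
Under the Continuum Hypothesis, $\bbP_\lambda$ satisfies the $\aleph_2$-chain
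condition.
\end{prop}
\begin{proof}
By the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two,
$p$ and $p'$, with the same clock and the same maps $f_\gamma$ on their common
coordinates. Let $q$ have this clock, all maps of $p$ and of $p'$, and the
schedule
\[
k^q(\beta):=\max\{k^p(\up\beta_{k^p}),\,k^{p'}(\up\beta_{k^{p'}})\}
\qquad(\beta\in\supp p\cup\supp p').
\]
This schedule is slower than $k^p$. The morphism
$\rho\mapsto(\up{\rho(n)}_{k^p})_n$ preserves the sets $M_\gamma$ for
$\gamma\in\supp p$, so it witnesses that $q\le p$. Likewise, $q\le p'$.
\end{proof}

Write $q\le_n p$ if $q\le p$, the blocks can be chosen with $J_{-1}=\emptyset$
and $J_i=\{i\}$ for $i<n$, and $(k^q)^{-1}(i)=(k^p)^{-1}(i)$ for all $i\le n$.
This relation is transitive. If it holds, then $p$ and $q$ have the same nodes
of length at most $n+1$, and the morphism does not change the first $n$ entries
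of a run. Hence $t^q\rest n=t^p\rest n$, we have
$f^q_\gamma(h)=f^p_\gamma(h)$ for $\gamma\in\supp p$ and $h\sub n$, and
$q_s\le p_s$ for $|s|\le n$.

\begin{lem}[Fusion Lemma]\label{lem:fusion}
Assume that $p_{n+1}\le_n p_n$ for all $n$, and that for each
$\gamma\in\bigcup_n\supp p_n$ the numbers $k^{p_n}(\gamma)$ are eventually
constant. Then there is a condition $q$ with $q\le_n p_n$ for all $n$.
\end{lem}
\begin{proof}
Let $k^q$, $t^q$ and $f^q_\gamma$ be the pointwise eventual values. For
$i\le n$ we have $(k^q)^{-1}(i)=(k^{p_n})^{-1}(i)$, so $k^q$ is a schedule.
Properties (T1) and (T2) pass to the limit.

Fix $n$. For $N\ge n$, let $\Phi_N$ be the composite morphism witnessing
$p_N\le p_n$. For $N'\ge N$, the morphisms $\Phi_{N'}$ and $\Phi_N$ have the
same blocks $J_{-1},\dots,J_{N-1}$ and the same marks in them. On these blocks,
their values are given by the same function of the first $N$ entries of a run.
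The conditions $q$ and $p_N$ have the same nodes of length $N$. Thus, for a run
$\rho$ of $q$, we may define $\Phi(\rho)$ on $J_{-1}\cup\dots\cup J_{N-1}$ by
applying this function to $\rho\rest N$. Each instance of (S1)--(S3) or of
availability involves only finitely many blocks, so $\Phi$ is a morphism. If
$\rho$ vanishes from $N$ on, then $\Phi(\rho)=\Phi_N(\rho)$ and
$f^q_\gamma(M_\gamma(\rho))=f^{p_N}_\gamma(M_\gamma(\rho))$ for
$\gamma\in\supp p_n$. Hence $\Phi$ witnesses that $q\le_n p_n$.
\end{proof}

\begin{lem}\label{lem:step}
Let $p$ be a condition, $n\in\N$, $E\sub\supp p$ a finite set, and $D$ a dense
open set. There is $q\le_n p$ such that $k^q\rest E=k^p\rest E$, and
$q_{s\cat\lambda}\in D$ for all nodes $s$ of length $n$.
\end{lem}
\begin{proof}
We may assume that $E$ contains all $\gamma\in\supp p$ with $k^p(\gamma)\le n$.
Since $D$ is open, we can treat the nodes one at a time, provided that we keep
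$q_{s'\cat\lambda}\le p_{s'\cat\lambda}$ for all nodes $s'$ of length $n$.

Fix $s$, and take $r\le p_{s\cat\lambda}$ in $D$ such that $k^r$ vanishes on
$E$. Let $\Phi$ witness $r\le p$, with blocks $J_l$ such that
$[0,n]\sub J_{-1}$. The fixed sequence $v:=\Phi(\tau)\rest J_{-1}$ extends
$s\cat\lambda$. Define a schedule on $\supp r$ by
\[
k'(\gamma):=\begin{cases}
k^p(\gamma)&\gamma\in E,\\
n+1+k^r(\gamma)+k^p(\up\gamma_{k^p})&\gamma\notin E.
\end{cases}
\]
It is slower than $k^p$. Each of its runs has the form $s'\cat\beta\cat\tau$,
where $s'\cat\beta$ is a node of $p$ of length $n+1$ and $\tau$ is a run of
$r$. Let
\[
\Psi(s'\cat\beta\cat\tau)(i):=\begin{cases}
s'(i)&i<n,\\
\beta\wedge v(i)&i\in J_{-1}\sm n,\\
\Phi(\tau)(i)&i\notin J_{-1}.
\end{cases}
\]
This is a substitution from $k'$ to $k^p$. Its blocks are
$\emptyset,\{0\},\dots,\{n-1\},J_{-1}\sm n,J_0,J_1,\dots$, and its marks are
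$0,\dots,n,j_0,j_1,\dots$. Let $q$ be the pullback of $p$ along the rounding of
$\Psi$, where for $\gamma\in\supp r\sm\supp p$ we put
\[
f^q_\gamma(h):=f^r_\gamma(\{\,i:n+1+i\in h\,\}).
\]
These maps satisfy (T1), and they satisfy (T2) because
$k'(\gamma)\ge n+1+k^r(\gamma)$.

By the construction, $q\le_n p$, and $q_{s'\cat\lambda}\le p_{s'\cat\lambda}$
for all nodes $s'$ of length $n$. The sequence
$\Psi(s\cat\lambda\cat\tau)=\Phi(\tau)$ is a run, so rounding does not change
it. Therefore $q_{s\cat\lambda}$ and $r$ have the same support, clock and maps
$f_\gamma$, and every run of $q_{s\cat\lambda}$ is a run of $r$. Thus
$q_{s\cat\lambda}\le r$.
\end{proof}

\begin{prop}\label{prp:proper}
For every condition $p$ and dense open sets $D_0,D_1,\dots$, there is $q\le p$
such that $q_{s\cat\lambda}\in D_{|s|}$ for all nodes $s$ of $q$. The forcing
$\bbP_\lambda$ is proper.
\end{prop}
\begin{proof}
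Let $p_0:=p$. Obtain $p_{n+1}\le_n p_n$ from Lemma~\ref{lem:step}, applied to
$D_0\cap\dots\cap D_n$ and a finite set $E_n$. By bookkeeping, we may arrange
that the sets $E_n$ increase and exhaust $\bigcup_n\supp p_n$. The Fusion Lemma
gives a condition $q$ with $q_{s\cat\lambda}\le(p_{n+1})_{s\cat\lambda}$ for
all nodes $s$ of length $n$.

For properness, let the sets $D_n$ enumerate the dense open sets in a countable
elementary submodel $\mathcal M$ containing $p$, and choose each $p_n$ in
$\mathcal M$. If $q\in G$, then $\rho^q(n)=\lambda$ for infinitely many $n$.
For these $n$, the filter $G$ meets $\mathcal M\cap D_0\cap\dots\cap D_n$.
\end{proof}

\section{Reading names}\label{sec:read}

Let $V$ denote the ground model.

\begin{defn}
A condition $p$ \emph{controls} a name $\dot g$ for an element of $\NN$ if
there is a function $H\in\NN\cap V$ such that $p$ forces:
\[
\text{if }\rho^p(n)=\lambda,\text{ then }\dot g(i)<H(n)\text{ for all }i\le n.
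\]
A condition $p$ \emph{reads} a name $\dot x$ for a subset of $\N$ if $p_s$
decides $\dot x\cap|s|$ for every node $s$.
\end{defn}

The conditions that control $\dot g$ are dense. To see this, apply
Proposition~\ref{prp:proper} to the sets of conditions deciding
$\dot g\rest(n+1)$, and recall that there are finitely many nodes of each
length.

If $p$ reads $\dot x$, then so does every extension of $p$. For a run $\sigma$
of $p$, let $x_p(\sigma)$ be the set whose intersection with each $n$ is the
value of $\dot x\cap n$ decided by $p_{\sigma\rest n}$. This definition makes
sense in the extension too, and $p$ forces that $\dot x=x_p(\rho^p)$. If $\Phi$
witnesses $q\le p$, then $x_q=x_p\circ\Phi$.

\begin{prop}\label{prp:read}
For every name $\dot x$ for a subset of $\N$, the conditions that read $\dot x$
are dense.
\end{prop}
\begin{proof}
Below a given condition, Proposition~\ref{prp:proper} provides $p_0$ such that
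$(p_0)_{s\cat\lambda}$ decides $\dot x\cap|s|$ for every node $s$. By (S2),
every extension of $p_0$ has the same property. We construct conditions
$p_{n+1}\le_n p_n$, all with the schedule $k:=k^{p_0}$, such that $(p_{n+1})_s$
decides $\dot x\cap n$ whenever $|s|=n$. Their fusion reads $\dot x$.

Let $w\in W_{\lambda,n}$, and let $i$ be the first number with $w(i)=\lambda$.
For a node $s$ of length $n$, extended by zeros to a word, the node
$\overline{s\vee w}\rest(i+1)$ ends with $\lambda$. As $i\ge n$, the
restriction of $p_n$ to this node decides $\dot x\cap n$. Denote the decided
value by $c_s(w)$. Color $w$ by the tuple $(c_s(w):|s|=n)$, and give all words
outside $W_{\lambda,n}$ one additional color.

Apply Theorem~\ref{thm:ramsey} to this coloring and the schedule
$k_n(\gamma):=\max\{0,k(\gamma)-n\}$. We obtain a block sequence
$w_0<w_1<\dotsb$ in $W_{\lambda,n}$, with a constant color $(c_s:|s|=n)$. Put
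in front of it the $n$ words whose only nonzero entry is $\lambda$, at
$0,\dots,n-1$ respectively, and let $p_{n+1}\le_n p_n$ be the condensation
along the resulting sequence.

Assume that $(p_{n+1})_s\in G$, and write $\rho^{p_{n+1}}=s\cat\tau$. Then
$\tau$ is a run of $k_n$. Take $l$ with $\tau(l)=\lambda$, and let
$w:=\bigvee_{m\le l}(\tau(m)\wedge w_m)$. The runs $\rho^{p_n}$ and
$\overline{s\vee w}$ agree up to and including the first position where $w$
takes the value $\lambda$. Hence $x\cap n=c_s(w)=c_s$.
\end{proof}

The second half of the following proof is the usual argument for superperfect
forcing and its relatives~\cite{Miller,BlassHBK}.

\begin{thm}\label{thm:Ppoint}
Every P-point $U\in V$ generates an ultrafilter in the extension by
$\bbP_\lambda$.
\end{thm}
\begin{proof}
Let $p$ read $\dot x$. Color each word $w$ according to whether
$x_p(\overline w)\in U$, and let $w_0<w_1<\dotsb$ be as in
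Theorem~\ref{thm:ramsey}. Let $q$ be the condensation of $p$ along
$w_1<w_2<\dotsb$, with $v:=w_0$. If $s$ is a node, then so is $\lambda\cat s$.
Thus, replacing $\dot x$ by its complement if needed, we have
$x_q(\sigma)\in U$ for all eventually zero runs $\sigma$ of $q$.

Take a set $B\in U$ that is almost contained in each of these countably many
sets. Choose numbers $n_0<n_1<\dotsb$ such that $B\sm n_{l+1}\sub x_q(\sigma)$
for each of the finitely many runs $\sigma$ that vanish beyond $n_l$. Omitting
$n_0$ and renumbering if needed, we have
\[
B':=B\cap\bigcup_l[n_{2l+1},n_{2l+2})\in U.
\]
Thin $q$ to the set $\{n_{2l}:l\in\N\}$. The resulting condition forces that,
for each $l$, the run $\rho^q$ agrees below $n_{2l+2}$ with a run that vanishes
beyond $n_{2l}$. Hence it forces that $B'\sub\dot x$.
\end{proof}

An ultrafilter is a \emph{Q-point} if, for each partition of $\N$ into finite
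sets, it has a member that meets each part in at most one point.

\begin{prop}\label{prp:Q}
There is a Q-point in the extension by $\bbP_\lambda$.
\end{prop}
\begin{proof}
For $p\in G$, the set $y_p:=\{t^p(n):\rho^p(n)=\lambda\}$ is infinite. By (S2),
if $q\le p$ and $q\in G$, then $y_q\sub y_p$. Thus, some ultrafilter contains
all of these sets. We show that for each $g\in\NN$ there is $q\in G$ such that
$g(i)<i'$ for all elements $i<i'$ of $y_q$. This suffices: given a partition,
let $g(i)$ be the maximum of the part containing $i$.

Let $p$ control $\dot g$, with the function $H$. Choose numbers
$n_0<m_0<n_1<m_1<\dotsb$ such that $t^p(n_l)\le m_l$ and
$H(m_l)\le t^p(n_{l+1})$. Let $w_l$ take the value $\lambda$ at $n_l$ and
$m_l$, and vanish elsewhere. Let $q$ be the condensation along these words,
with marks $n_l$. It forces that if $\rho^q(l)=\lambda$, then
$\rho^p(m_l)=\lambda$, and hence $\dot g(t^q(l))<H(m_l)\le t^q(l+1)$. Such
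conditions $q$ are dense.
\end{proof}

\section{The model}\label{sec:model}

In this section, the ground model satisfies the Continuum Hypothesis, and
$\lambda>\aleph_1$ is a regular cardinal with $\mu^{\aleph_0}<\lambda$ for all
$\mu<\lambda$. Let $G$ be $\bbP_\lambda$-generic. By Propositions~\ref{prp:cc}
and~\ref{prp:proper}, all cardinals and cofinalities are preserved. Fix a
P-point in $V$, and let $U$ be the ultrafilter that it generates in $V[G]$.

A function $g\in\NN\cap V[G]$ is \emph{controlled below $\alpha$} if some name
for it is controlled by a condition $p\in G$ with $\supp p\sub\alpha$. Every
function is controlled below all sufficiently large ordinals $\alpha<\lambda$.
The next lemma lets the coordinate $\alpha$ wait until the lower coordinates
have bounded an initial segment of $g$.

\begin{lem}\label{lem:wait}
Assume that $p$ controls $\dot g$, $\supp p\sub\alpha$, $q\le p$,
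$\alpha\in\supp q$, and $k^q(\alpha)=0$. There is a function $H\in\NN\cap V$
with the following property. For every sequence $n_0<m_0<n_1<m_1<\dotsb$ in $V$
with $H(n_l)\le m_l$ for all $l$, some extension of $q$ forces that
\[
M_\alpha(\rho^q)\sub\{\,m_l:\dot g(i)<m_l\text{ for all }i\le n_l\,\}.
\]
\end{lem}
\begin{proof}
Let $j_n$ be the marks for $q\le p$. If $\rho^q(n)\ge\alpha$, then
$\rho^p(j_n)=\lambda$. Since $p$ controls $\dot g$ and $j_n\ge n$, there is a
function $H$ such that $q$ forces: if $\rho^q(n)\ge\alpha$, then
$\dot g(i)<H(n)$ for all $i\le n$.

Let $w_l$ take the value $\alpha$ at $n_l$, the value $\lambda$ at $m_l$, and
vanish elsewhere. Let $r$ be the condensation of $q$ along these words. No
rounding occurs, so $r$ forces that $\rho^q(n_l)=\alpha\wedge\rho^r(l)$, that
$\rho^q(m_l)=\rho^r(l)$, and that all other entries of $\rho^q$ are zero. In
particular, every element of $M_\alpha(\rho^q)$ is a number $m_l$ with
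$\rho^q(n_l)=\alpha$.
\end{proof}

\begin{lem}\label{lem:gaps}
Let $p\in G$ and $\alpha\in\supp p$. If $g$ is controlled below $\alpha$, then
\[
\{\,n:g(n)<\nxt(M_\alpha(\rho^p),n)\,\}\in U.
\]
\end{lem}
\begin{proof}
Let $p'\in G$ control a name $\dot g$ for $g$, with $\supp p'\sub\alpha$. It
suffices to show that each condition $q\le p,p'$ with $k^q(\alpha)=0$ has an
extension forcing the conclusion. Let $J_n$ be the blocks for $q\le p$, and let
$H$ be given by Lemma~\ref{lem:wait} for $q\le p'$. Choose
$n_0<m_0<n_1<m_1<\dotsb$ with $H(n_l)\le m_l$ and $\max J_{m_l}<n_{l+1}$.
Keeping only the even or only the odd indices $l$, we may assume that the set
\[
C:=\bigcup_l[n_l,\max J_{m_l}]
\]
is not in our ground model P-point. Take the extension of $q$ given by the
lemma, and work in a generic extension containing it.

Let $n\notin C\cup J_{-1}$, and let $i:=\nxt(M_\alpha(\rho^p),n)$. Then
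$i\in J_{m_l}$ for some $l$ with $m_l\in M_\alpha(\rho^q)$. Since $n\le i$ and
$n\notin C$, we have $n<n_l$. Therefore $g(n)<m_l\le i$.
\end{proof}

\begin{cor}\label{cor:card}
In $V[G]$, we have $\fu=\aleph_1$ and $\fb(U)=\fd=\fc=\lambda$.
\end{cor}
\begin{proof}
The ultrafilter $U$ is generated by $\aleph_1$ sets. The members of a family of
fewer than $\lambda$ functions are controlled below a common ordinal
$\alpha<\lambda$, so by Lemma~\ref{lem:gaps} the family is $\le_U$-bounded.
Thus $\lambda\le\fb(U)$. By Proposition~\ref{prp:read}, each subset of $\N$ is
determined by a condition $p\in G$ and a ground model map from the nodes of $p$
to the finite subsets of $\N$. There are $\lambda^{\aleph_0}=\lambda$ such
pairs in $V$.
\end{proof}

We now verify the two hypotheses of Proposition~\ref{prp:crit}, beginning with
the second.

\begin{thm}\label{thm:grids}
In $V[G]$, for every assignment of functions $g_A$ to the grids $A$, fewer than
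$\lambda$ of the sets $R(A,g_A)$ suffice to cover $\PN$.
\end{thm}
\begin{proof}
Present grids as sequences of finite lists, that is, as points of the Polish
space $(\bigcup_l\PN^l)^{\N}$. For $\alpha<\lambda$, let $\cA_\alpha$ be the
family of grids $F(\rho^p)$, where $p\in G$, $\supp p\sub\alpha$, and $F$ is a
Borel map, coded in $V$, from the space of runs of $p$ to this Polish space.
Counting the pairs $(p,F)$ in $V$, we see that $|\cA_\alpha|<\lambda$. If
$\alpha$ has uncountable cofinality, then
$\cA_\alpha=\bigcup_{\beta<\alpha}\cA_\beta$. Closing off in $\omega_1$ steps,
we find an ordinal $0<\alpha<\lambda$ such that $g_A$ is controlled below
$\alpha$ for every $A\in\cA_\alpha$. We prove that the sets $R(A,g_A)$, for
$A\in\cA_\alpha$, cover $\PN$.

Let $x\sub\N$. Take $p\in G$ that reads a name for $x$, with $\alpha\in\supp p$
and $k^p(\alpha)=0$. Let $\sigma:=\alpha\wedge\rho^p$. For a node $s$ of $p$ of
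length $n$ with $\alpha\wedge s=\sigma\rest n$, let
\[
\sigma_s:=s\cat\sigma(n)\cat\sigma(n+1)\cat\dotsm.
\]
This is a run of $p$, because $M_\gamma(\sigma_s)=M_\gamma(\rho^p)$ for
$\gamma<\alpha$ and the letter $\alpha$ is always available. Define a grid $A$
by
\[
A_n:=\{\,x_p(\sigma_s):s\text{ is a node of }p\text{ of length }n
\text{ and }\alpha\wedge s=\sigma\rest n\,\}.
\]

Let $p'$ be obtained from $p$ by deleting the coordinates $\gamma\ge\alpha$.
The schedule $k^p$ is slower than $k^{p'}$, and $p\le p'$ is witnessed by the
morphism that replaces every letter $\gamma\ge\alpha$ by $\lambda$. Hence
$p'\in G$, and $\sigma$ is obtained from $\rho^{p'}$ by replacing $\lambda$ by
$\alpha$. It follows that $A\in\cA_\alpha$.

For $s=\rho^p\rest n$, the runs $\sigma_s$ and $\rho^p$ agree below
$\nxt(M_\alpha(\rho^p),n)$. So do the sets $x_p(\sigma_s)\in A_n$ and
$x=x_p(\rho^p)$. By Lemma~\ref{lem:gaps}, $x\in R(A,g_A)$.
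\end{proof}

For the first hypothesis we need to arrange that a move of the coordinate
$\alpha$ in a stronger condition amounts to a single move in a given one.

\begin{lem}\label{lem:single}
Assume that $p$ and $q$ are compatible conditions, $\supp p\sub\alpha$,
$\alpha\in\supp q$, and $k^q(\alpha)=0$. There is $r\le p,q$ forcing that
\[
M_\alpha(\rho^q)\sub J_{-1}\cup\{\,j_n:n\in M_\alpha(\rho^r)\,\},
\]
where $J_{-1}$ and $j_n$ are the initial block and the marks for $r\le q$.
Moreover, $k^r(\alpha)=0$.
\end{lem}
\begin{proof}
Take $q'\le p,q$ with $k^{q'}(\alpha)=0$, and let $\Phi$ witness $q'\le q$,
with blocks $J_n$ and marks $j_n$. The schedule
\[
k'(\beta):=\max\{k^{q'}(\beta),k^q(\up\beta_{k^q})\}\qquad(\beta\in\supp q')
\]
is slower than $k^q$, it vanishes at $\alpha$, and its runs are runs of $q'$.
For a run $\rho$ of $k'$, let
\[
\Psi(\rho)(i):=\begin{cases}
\Phi(\rho)(i)&i\in J_{-1}\cup\{j_0,j_1,\dots\},\\
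\alpha\wedge\Phi(\rho)(i)&\text{otherwise.}
\end{cases}
\]
Let $\gamma\in\supp q$. If $\gamma<\alpha$, then
$M_\gamma(\Psi(\rho))=M_\gamma(\Phi(\rho))$. If $\gamma\ge\alpha$, then
$M_\gamma(\Psi(\rho))\cap J_n$ is $\{j_n\}$ for $n\in M_\gamma(\rho)$, and is
empty otherwise. Thus, $\Psi$ is a substitution.

Its values are runs of $q$. Indeed, the letters smaller than $\alpha$, and the
letters in the block $J_{-1}$, are available because they are available in
$\Phi(\rho)$. The letter $\alpha$ is always available. All other letters occur
at marks, where Lemma~\ref{lem:round}(1) applies.

Let $r$ be the pullback of $q$ along $\Psi$, with $f^r_\gamma:=f^{q'}_\gamma$
for $\gamma\notin\supp q$. It forces the required inclusion. We have
$t^r=t^{q'}$, and $f^r_\gamma=f^{q'}_\gamma$ for all $\gamma<\alpha$ in its
support. Hence the morphism witnessing $q'\le p$, restricted to the runs of
$r$, witnesses that $r\le p$.
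\end{proof}

\begin{thm}\label{thm:UMenger}
In $V[G]$, every Menger real set is $U$-Menger.
\end{thm}
\begin{proof}
The main point is the following claim.

\begin{claim}\label{clm:next}
For every Menger set $X\sub\roth$, the functions $\nxt(x,\cdot)$, for $x\in X$,
have a common $\le_U$-bound.
\end{claim}
\begin{proof}
Let $\Pi$ be the set of nondecreasing surjections $\pi\colon\N\to\N$ that
belong to $V$. It has size $\aleph_1$. For $\pi\in\Pi$, the map
$x\mapsto\pi[x]$ is continuous from $\roth$ to $\roth$. As $X$ is Menger, there
is a function $g_\pi$ such that
\begin{equation}\label{eq:nondom}
\text{for each }x\in X,\quad\pi[x](i)\le g_\pi(i)\text{ for infinitely many }i.
\end{equation}
Fix in $V$ a name $\dot X$ and a sequence of names $(\dot g_\pi:\pi\in\Pi)$ for
these objects, with each $\dot g_\pi$ forced to be in $\NN$. For each $\pi$,
fix a maximal antichain of conditions that control $\dot g_\pi$. By
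Proposition~\ref{prp:cc}, there is an ordinal $\alpha<\lambda$ that contains
the supports of all members of these antichains. Take $p\in G$ that forces
\eqref{eq:nondom} for all $\pi\in\Pi$, with $\alpha\in\supp p$. We prove that
$\nxt(M_\alpha(\rho^p),\cdot)$ is a bound as required.

Assume not. Since $U$ is generated by ground model sets, there are a condition
$q\le p$ with $k^q(\alpha)=0$, a name $\dot x$, and an infinite set $B\in V$,
such that $q$ forces that $\dot x\in\dot X$ and
\[
\nxt(M_\alpha(\rho^p),n)<\nxt(\dot x,n)\quad\text{for all }n\in B.
\]
Then $q$ forces that each interval $[B(i),B(i+1))$ that meets $\dot x$ also
meets $M_\alpha(\rho^p)$. Let $K_n$ be the union of the $n$-th block for
$q\le p$ with all intervals $[B(i),B(i+1))$ that meet this block. The sets
$K_n$ are finite intervals whose minima tend to infinity, and $q$ forces that
\[
\dot x\sub^*\bigcup\{\,K_n:n\in M_\alpha(\rho^q)\,\},
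\]
where $\sub^*$ denotes inclusion up to a finite set. Thin $q$ to a sufficiently
sparse set $L$, and replace $K_n$ by $K_{L(n)}$. This preserves the last
assertion, and we may now assume that $\max K_n<\min K_{n+1}$ for all $n$. Take
$\pi\in\Pi$ with the value $n$ on each $K_n$. Then $q$ forces that
$\pi[\dot x]\sub^* M_\alpha(\rho^q)$.

Some member $p'$ of the antichain chosen for $\pi$ is compatible with $q$. Let
$r\le p',q$, with marks $j_n$ for $r\le q$, be given by Lemma~\ref{lem:single}.
Apply Lemma~\ref{lem:wait} to $r\le p'$ and $\dot g_\pi$. We obtain numbers
$n_0<m_0<n_1<m_1<\dotsb$ and an extension of $r$ forcing that
\[
\pi[\dot x]\sub^*\{\,j_{m_l}:\dot g_\pi(i)<m_l\text{ for all }i\le n_l\,\}.
\]
Work in a generic extension containing this condition, and let $c$ be the
number of elements of $\pi[x]$ outside the set on the right. For all
sufficiently large $i$, the number $\pi[x](i)$ is an element $j_{m_l}$ of that
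set with $l\ge c$. Then $i\le l+c\le 2l\le n_l$, and therefore
\[
g_\pi(i)<m_l\le j_{m_l}=\pi[x](i).
\]
This contradicts \eqref{eq:nondom}.
\end{proof}

Let $Z\sub\NN$ be a continuous image of a Menger real set. Replacing each
function $z\in Z$ by $n\mapsto\max_{i\le n}z(i)$, we may assume that the
members of $Z$ are nondecreasing. As $Z$ is not dominating, there is an
increasing function $g$ such that the set $x_z:=\{n:z(n)\le g(n)\}$ is infinite
for each $z\in Z$. The map $z\mapsto x_z$ is continuous, so
Claim~\ref{clm:next} gives a $\le_U$-bound $g'$ for the functions
$\nxt(x_z,\cdot)$. Since
\[
z(n)\le z(\nxt(x_z,n))\le g(\nxt(x_z,n))
\]
for all $n$, we have $z\le_U g\circ g'$ for all $z\in Z$.
\end{proof}

\begin{thm}\label{thm:main}
Assume the Continuum Hypothesis. Let $\lambda>\aleph_1$ be a regular cardinal
such that $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$. The forcing
$\bbP_\lambda$ preserves cardinals and cofinalities, and forces the following
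assertions:
\begin{enumerate}
\item Every Lindel\"of product of two Menger spaces is Menger. In particular,
all finite products of metrizable Menger spaces are Menger.
\item $\fu=\aleph_1$ and $\fd=\fc=\lambda$.
\item There is a Q-point. In particular, NCF and $\fu<\fg$ both fail.
\end{enumerate}
\end{thm}
\begin{proof}
Assertion (2) is contained in Corollary~\ref{cor:card}. By that corollary and
Theorems~\ref{thm:grids} and~\ref{thm:UMenger}, the ultrafilter $U$ satisfies
the hypotheses of Proposition~\ref{prp:crit}. This gives (1), as metrizable
Menger spaces are second countable. For (3), use Proposition~\ref{prp:Q}, the
fact that NCF implies that there are no Q-points~\cite{BlassNCF}, and the fact
that $\fu<\fg$ implies NCF~\cite[\S9]{BlassHBK}.
\end{proof}

\section{Comments and open problems}

\subsection{The Scheepers property}
A space is \emph{Scheepers} if the finite subfamilies $\mathcal F_n$ in the
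definition of Menger's property can be chosen so that each finite subset of the
space is contained in some set $\bigcup\mathcal F_n$. Under NCF, finite unions
of Scheepers real sets are Scheepers~\cite{BST}. The converse implication is
not provable.

\begin{cor}
It is consistent with the failure of NCF that the Menger and Scheepers
properties coincide for real sets, and hence that countable unions of Scheepers
real sets are Scheepers.
\end{cor}
\begin{proof}
A real set all of whose finite powers are Menger is Scheepers~\cite{JMSS}, and
Menger's property is preserved by countable unions. Apply
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Which values of $\fd$ allow productivity?}
If Menger's property is productive, then $\fd$ is a regular cardinal greater
than $\aleph_1$~\cite{ST}. Over a model of the Generalized Continuum
Hypothesis, Theorem~\ref{thm:main} realizes every such value, except for the
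successors of cardinals of countable cofinality. For these, the estimate
$|\cA_\alpha|<\lambda$ in the proof of Theorem~\ref{thm:grids} is not
available.

\begin{prob}
Is the productivity of Menger's property consistent with
$\fd=\aleph_{\omega+1}$?
\end{prob}

\subsection{The other cardinal characteristics}
Our models, like the Miller model, satisfy $\fu=\aleph_1$ and $\fd=\fc$.

\begin{prob}
Does the productivity of Menger's property imply that $\fu=\aleph_1$? Does it
imply that $\fd=\fc$?
\end{prob}

\end{document}
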